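\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{\newline}{}
\theoremstyle{colon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Declaration}[Theorem]{Declaration}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}{\par\noindent Proof:\par\nopagebreak\noindent\ignorespaces}
                      {\hfill$\Box$\par\medskip}
\newcommand{\cB}{\mathcal B}  \newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}  \newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}  \newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}  \newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}     \newcommand{\ol}{\overline}
\newcommand{\Hom}{\mathrm{Hom}} \newcommand{\End}{\mathrm{End}}
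\newcommand{\loc}{\mathrm{loc}} \newcommand{\rev}{\mathrm{rev}}
\newcommand{\av}{\mathrm{av}}   \newcommand{\tr}{\mathrm{tr}}
\newcommand{\rr}{\rho_{\mathrm r}} \newcommand{\rlr}{\rho_{\mathrm{lr}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf CENTERS AND CORRESPONDENCES}\\[.8em]
{\Large\bf BY AVERAGING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}{\bf Abstract}\\[1mm]
Fr\"ohlich, Fuchs, Runkel and Schweigert showed that the left and right
centers of a Frobenius algebra in a ribbon category have equivalent categories
of local modules, and deduced a categorical form of the coset construction. We
give short, mutually independent proofs of both theorems in their original
generality. In each case the difficult step becomes the evaluation of an
averaged morphism. The separability hypothesis of the coset theorem turns out
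to be unnecessary.
\end{quote}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives new proofs of the two main results of \cite{FFRS}, Theorems
5.20 and 7.6 there. They appear below as Theorem \ref{thm:centers} and Theorem
\ref{thm:coset}. We first recall what they say and then outline the method.

\subsection{Centers and correspondences}

A symmetric special Frobenius algebra $A$ in a ribbon category $\cC$ has a left
center $C_l$ and a right center $C_r$. If these are special, then the first
theorem provides ribbon equivalences
\begin{equation}\label{I1}
  \cC^\loc_{C_l}\;\cong\;\cC^0_{A|A}\;\cong\;\cC^\loc_{C_r}
\end{equation}
between their categories of local modules and the category of ambichiral
$A$-bimodules.

The second theorem concerns a ribbon category $\cQ$, a modular tensor category
$\cH$ and a commutative symmetric special Frobenius algebra $L$ in
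$\cQ\boxtimes\cH$ whose component in $\cQ$ is the tensor unit. It solves the
relation $\cG=(\cQ\boxtimes\cH)^\loc_L$ for the Karoubian envelope of $\cQ$:
\begin{equation}\label{I2}
  \cQ^{\mathrm K}\;\cong\;(\cG\boxtimes\ol\cH)^\loc_{L'}
\end{equation}
with an explicit algebra $L'$. In \cite{FFRS} it is assumed in addition that
$\cQ\boxtimes\cH\boxtimes\ol\cH$ is separable, meaning that non-zero
idempotents have non-zero trace. We do not need this assumption. Neither $\cC$
nor $\cQ$ has to be semisimple, abelian or finite.

\subsection{Adjoints and averages}

Each of the algebras $C_l$, $C_r$ and $L'$ has the form $R(\one)$, where $R$ is
right adjoint to a central functor $F$. For formal reasons, modules over
$R(\one)$ are then the same as retracts of values of $F$ (Section
\ref{sec:central}). The real task is to show that a retract $X$ which
corresponds to a \emph{local} module is also a retract of an object induced in
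a second way. We write down an averaged endomorphism of $X$ that factors
through such an object by construction, and compute that it is invertible. The
computation is Lemma \ref{lem:key1} for \eqref{I1}, and Lemma \ref{lem:key2}
for \eqref{I2}.

In particular \eqref{I2} is proved directly, inside the category of
$L$-modules. The route of \cite{FFRS} goes through \eqref{I1}, the centers of a
tensor product of algebras, iterated categories of local modules, and the
trivialisation of $\cH\boxtimes\ol\cH$. None of these steps occurs here.
Likewise the proof of \eqref{I1} needs no calculus of pre-braidings.

\subsection{Relation to earlier work}

Local modules are due to Pareigis \cite{Pa}. Their ribbon structure and the
projector onto the local part of a module are found in \cite{KO}, and averaged
morphisms are used in \cite{FRS}. The functors of $\alpha$-induction originate
in \cite{LR}, and \eqref{I1} was conjectured in \cite{Os} on the basis of
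results on subfactors \cite{BEK}. The description of centers by adjoints is
indicated in \cite[Proposition 2.36]{FFRS} and developed in \cite{Da}.

Section \ref{sec:central} adapts a well-known argument, see
\cite[Lemma 3.5]{DMNO} and \cite{BN}; for the relation between locality and
half-braidings compare \cite[Section 2]{SY2}. The closest alternative to
\cite{FFRS} that we know is the theory of \'etale algebras in \cite{DMNO,DNO}.
For non-degenerate braided fusion categories in characteristic zero,
equivalences like \eqref{I1} and \eqref{I2} can be extracted from the
factorisation of Drinfeld centers in \cite[Section 3]{DMNO} and the
classification in \cite[Theorem 3.6]{DNO}. That factorisation suggested the
functor of Lemma \ref{lem:F}. The same method applies to finite tensor
categories, and the proof of \cite[Theorem 4.7]{SY1} has the same outline as our
Section \ref{sec:corr} in the case of trivial $\cQ$ and $L$. These treatments
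rest on the structure theory of Drinfeld centers and on comparing
Frobenius--Perron dimensions, which need not exist for $\cC$ and $\cQ$. The two
averaging lemmas take the place of that theory.

Some of our calculations have counterparts in \cite{FFRS}. Lemma
\ref{lem:twist} is their Lemma 3.11, Lemma \ref{lem:key1} is a relative of
their Lemma 2.39, and the trace of \eqref{key2a} for $X=L$ is computed in the
proof of their Theorem 7.6. No result of \cite{FFRS} is assumed; later
references to that paper serve only to match definitions and statements. What
we take from the literature are the standard constructions recalled in Section
\ref{sec:alg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras in ribbon categories}\label{sec:alg}

\subsection{Ribbon categories}

\begin{Declaration}
Categories are additive and linear over a field $\kk$. They are Karoubian
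(idempotents split), except possibly for $\cQ$ in Section \ref{sec:corr}. The
ribbon categories from which we start have $\End(\one)=\kk$. Tensor categories
are monoidal categories and tensor functors are strong monoidal; constraints
are suppressed. Composition is written as juxtaposition, and $1$ denotes an
identity morphism.
\end{Declaration}

For a ribbon category $\cC$ with braiding $c$ and twist $\theta$ we put
\[
  c^+_{U,V}:=c_{U,V},\qquad c^-_{U,V}:=c_{V,U}^{-1},\qquad
  \omega_{U,V}:=c_{V,U}\,c_{U,V},
\]
so that $\theta_{U\ot V}=\omega_{U,V}(\theta_U\ot\theta_V)$. We say that
$c^+_{U,V}$ moves $U$ \emph{over} $V$ and that $c^-_{U,V}$ moves it
\emph{under} $V$. Replacing $c$ and $\theta$ by $c^-$ and $\theta^{-1}$ gives
the reverse ribbon category $\cC^\rev$.

\subsection{Frobenius algebras}

We use the description of Frobenius algebras by pairings, see \cite{FS}. An
algebra $(A,m,\eta)$ with a morphism $\varepsilon\colon A\to\one$ is
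\emph{Frobenius} iff $\kappa:=\varepsilon m$ is non-degenerate. This means that
there is a copairing $e\colon\one\to A\ot A$ with
$(\kappa\ot1)(1\ot e)=1=(1\ot\kappa)(e\ot1)$. Equivalently,
$u\mapsto\kappa(1\ot u)$ is a bijection $\Hom(U,A)\to\Hom(A\ot U,\one)$ for all
$U$. The coproduct is
\begin{equation}\label{frob}
  \Delta=(m\ot1)(1\ot e)=(1\ot m)(e\ot1).
\end{equation}
The algebra is \emph{special} iff $\varepsilon\eta\ne0$ and $me=\beta\eta$ with
$\beta\in\kk^\times$. Unless stated otherwise, $\varepsilon$ is scaled so that
$\beta=1$. The algebra is \emph{symmetric} iff
\begin{equation}\label{symm}
  \kappa\,c_{A,A}(1\ot\theta_A)=\kappa,\qquad\text{or equivalently}\qquad
  c_{A,A}(1\ot\theta_A)\,e=e.
\end{equation}
The twist may be placed on either leg here, and the condition is the same for
$\cC$ and $\cC^\rev$. It implies $\dim(A)=\kappa e$. A commutative Frobenius
algebra is symmetric iff $\theta_A=1$.

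Let $A$ be special. Modules are left modules, with action $\rho$, and they form
the category $\cC_A$. By \eqref{frob}, the morphism
$\delta_X:=(1\ot\rho)(e\ot1)\colon X\to A\ot X$ is an $A$-linear section of
$\rho$, natural in the module $X$. So every module is a retract of a free one.
The \emph{average} of a $\cC$-morphism $f\colon X\to Y$ between modules is the
$A$-linear morphism
\begin{equation}\label{av}
  \av(f):=\rho\,(1\ot f)\,\delta_X .
\end{equation}
We have $\av(1)=1$, and $\av(gf)=g\,\av(f)$ for $A$-linear $g$. Averaging over
the left and then over the right action therefore gives Maschke's principle: a
bimodule morphism with a section in $\cC$ also has a bimodule section.

\subsection{Bimodules and local modules}\label{sec:bimod}

The $A$-bimodules form a tensor category $\cC_{A|A}$, since the coequaliser
$q\colon X\ot Y\to X\ot_AY$ exists as the image of an idempotent. We write
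$\rr$ for right actions and $\rlr:=\rho(1\ot\rr)$.

The tensor functors $\alpha^\pm\colon\cC\to\cC_{A|A}$ of \emph{$\alpha$-induction}
send $U$ to the free module $A\ot U$ with right action
$(m\ot1)(1\ot c^\pm_{U,A})$. We identify $X\ot_A\alpha^\pm(U)$ with $X\ot U$.
Using $c^\pm_{U,A}\colon U\ot A\cong\alpha^\pm(U)$, we also identify
$\alpha^\pm(U)\ot_AX$ with $U\ot X$. By naturality of the braiding,
$\sigma^\pm_{U,X}:=c^\pm_{U,X}$ is then a bimodule isomorphism
$\alpha^\pm(U)\ot_AX\to X\ot_A\alpha^\pm(U)$. On induced bimodules of either
sign $\nu$ it reads
\begin{equation}\label{sigma}
  \sigma^\pm_{U,\alpha^\nu(V)}=1\ot c^\pm_{U,V}\colon\quad
  A\ot U\ot V\to A\ot V\ot U .
\end{equation}
The retracts of the bimodules $\alpha^\pm(U)$ form the full subcategory
$\cC^\pm_{A|A}$. The objects of $\cC^0_{A|A}:=\cC^+_{A|A}\cap\cC^-_{A|A}$ are
called \emph{ambichiral}.

Now let $C$ be a commutative symmetric special Frobenius algebra. Each
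$C$-module $M$ has the two right actions $\rho\,c^\pm_{M,C}$. They identify
$\cC_C$ with $\cC^\pm_{C|C}$ and so give it two tensor products. The module is
\emph{local} iff the two right actions agree, that is, iff
$\rho\,\omega_{C,M}=\rho$. Since $\theta_C=1$ we have
\begin{equation}\label{rhotheta}
  \rho\,\omega_{C,M}^{-1}=\theta_M^{-1}\,\rho\,(1\ot\theta_M),
\end{equation}
so $M$ is local iff $\theta_M$ is $C$-linear.

The local modules form a ribbon category $\cC^\loc_C$ \cite{Pa,KO}. Its tensor
product is $\ot_C$ and its twist is $\theta_M$. Its braiding, coevaluation and
evaluation are obtained from those of $\cC$ by $c^Cq=q\,c$, $\;b^C\eta=q\,b$ and
$\varepsilon\,d^Cq=d$. Suppose that $C$ is \emph{haploid}, i.e.\
$\Hom(\one,C)=\kk\eta$. Inserting these formulas into
$\dim=d\,c\,(\theta\ot1)\,b$ then shows that the dimension of $M$ in
$\cC^\loc_C$ is
\begin{equation}\label{dim}
  \dim_C(M)=\dim(M)/\dim(C).
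\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local modules and central functors}\label{sec:central}

Let $\cC$ be a ribbon category and $\cM$ a tensor category.

\begin{Definition}
A tensor functor $F\colon\cC\to\cM$ is called \emph{central} iff it comes with
isomorphisms $\sigma_{U,X}\colon FU\ot X\to X\ot FU$, natural in $U\in\cC$ and
$X\in\cM$, such that $\sigma_{U,FV}=F(c_{U,V})$. The full subcategory of $\cM$
formed by the retracts of the objects $FU$ is denoted by $\gen F$.
\end{Definition}

The usual definition also asks for hexagon identities, which we will not need.
By \eqref{sigma}, $\alpha^+$ is central on $\cC$ and $\alpha^-$ is central on
$\cC^\rev$.

Let $F$ be central with a right adjoint $R$ and counit
$\zeta_X\colon FRX\to X$. A morphism $u\colon U\to RX$ is determined by its
\emph{mate} $\hat u:=\zeta_XF(u)$. Let
\[
  \mu_{X,Y}\colon RX\ot RY\to R(X\ot Y),\qquad
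  \psi_{X,U}\colon RX\ot U\to R(X\ot FU)
\]
be the morphisms with mates $\zeta_X\ot\zeta_Y$ and $\zeta_X\ot1$. Comparing
mates shows that $\mu$ is associative. Thus $C:=R(\one)$ is an algebra, whose
unit has mate $1_\one$, and every $RX$ is a $C$-bimodule. In the same way one
sees that $\psi$ is left $C$-linear.

\begin{Lemma}\label{lem:adj}
(i) The mate of $\mu_{Y,X}\,c_{RX,RY}$ is
$(1\ot\zeta_X)\,\sigma_{RX,Y}\,(1\ot\zeta_Y)$. In particular
$\mu_{\one,X}\,c_{RX,C}=\mu_{X,\one}$, and $C$ is commutative.\\
(ii) The morphisms $\psi_{X,U}$ are invertible. In particular $RFU$ is the free
module $C\ot U$.
\end{Lemma}

\begin{Proof}
(i) The mate is $(\zeta_Y\ot\zeta_X)\,\sigma_{RX,FRY}$, and $\sigma$ is natural.
For $Y=\one$ use $\sigma_{RX,\one}=1$.\\
(ii) For every $W$, composition with $\psi_{X,U}$ is the chain of bijections
\[
  \Hom(W,RX\ot U)\cong\Hom(W\ot U^\vee,RX)\cong\Hom(FW\ot FU^\vee,X)
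  \cong\Hom(FW,X\ot FU)
\]
followed by the adjunction.
\end{Proof}

\begin{Proposition}\label{prop:central}
Suppose that $C=R(\one)$ is symmetric special Frobenius.\\
(i) The functor $R\colon\gen F\to\cC_C$ is a tensor equivalence, where $\cC_C$
carries the tensor product defined by $c^+$.\\
(ii) For $X\in\gen F$, the module $RX$ is local iff $\theta_{RX}=R(t_X)$ for
some $t_X\in\End(X)$.\\
(iii) Transport the ribbon structure of $\cC^\loc_C$ to the category of these
objects $X$. The resulting twist $t$ and braiding $\Gamma$ satisfy
\begin{equation}\label{transport}
  t_X\,g=g\,F(\theta_U),\qquad
  \Gamma_{X,Y}\,(g\ot1)=(1\ot g)\,\sigma_{U,Y}
  \qquad\text{for all } g\colon FU\to X .
\end{equation}
\end{Proposition}

\begin{Proof}
(i) The composite
\[
  \Hom(FU,X)\xrightarrow{\,R\,}\Hom_C(RFU,RX)\cong\Hom_C(C\ot U,RX)\cong\Hom(U,RX)
\]
is the adjunction bijection, because $\psi_{\one,U}(\eta\ot1)$ has mate
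$1_{FU}$. So $R$ is fully faithful on $\gen F$. It is essentially surjective
since every module is a retract of a free one and idempotents split in
$\gen F$. By associativity and Lemma \ref{lem:adj}(i), $\mu$ induces module
morphisms $RX\ot_CRY\to R(X\ot Y)$. For $Y=FU$ this morphism is $\psi_{X,U}$.
Hence it is invertible for these $Y$ and for their retracts.\\[.3em]
(ii) The module $RX$ is local iff $\theta_{RX}$ is $C$-linear. Now apply
(i).\\[.3em]
(iii) Write $g=\hat u$. The first formula is the mate of
$R(t_X)\,u=u\,\theta_U$. The braiding is defined by
$R(\Gamma_{X,Y})\,\mu_{X,Y}=\mu_{Y,X}\,c_{RX,RY}$, and the mate of this equality
is
\[
  \Gamma_{X,Y}\,(\zeta_X\ot\zeta_Y)=(1\ot\zeta_X)\,\sigma_{RX,Y}\,(1\ot\zeta_Y).
\]
A retraction $FV\to Y$ factors through $\zeta_Y$, so $\zeta_Y$ is split epi and
can be cancelled. Then compose with $F(u)\ot1$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
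\section{Centers and ambichiral bimodules}\label{sec:centers}

Throughout this section $A$ is a symmetric special Frobenius algebra in a ribbon
category $\cC$. Passing to $\cC^\rev$ interchanges the signs $+$ and $-$ in all
statements.

\subsection{The adjoints of $\alpha$-induction}

Let $X$ be an $A$-bimodule. Call a morphism $u\colon U\to X$ of $\cC$
\emph{$\pm$-central} iff
\[
  \rr\,(u\ot1)=\rho\,(1\ot u)\,c^\pm_{U,A}.
\]
This says precisely that the left module morphism
$\rho(1\ot u)\colon\alpha^\pm(U)\to X$ is a bimodule morphism. Put
\[
  \gamma^\pm_X:=(c^\pm_{X,A}\ot1)(1\ot e)=(1\ot c^\mp_{A,X})(e\ot1),\qquad
  P^\pm_X:=\rlr\,\gamma^\pm_X .
\]
The endomorphisms $P^\pm_X$ commute with bimodule morphisms. For vector spaces,
with $e=\sum e'\ot e''$, both are the map $x\mapsto\sum e'xe''$.

\begin{Lemma}\label{lem:P}
(i) $P^\pm_X$ is $\pm$-central, and $P^\pm_Xu=u$ for every $\pm$-central $u$.\\
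(ii) $P^\pm_X\,\rho=\rlr\,(m\,c^\pm_{A,A}\ot1\ot1)(1\ot\gamma^\pm_X)$.\\
(iii) $\varepsilon P^\pm_A=\varepsilon$.
\end{Lemma}

\begin{Proof}
(i) Put $\rho':=\rr\,c^\mp_{A,X}$. Then $P^\pm_X=\rho(1\ot\rho')(e\ot1)$, and $u$
is $\pm$-central iff $\rho'(1\ot u)=\rho(1\ot u)$. In that case
$P^\pm_Xu=\rho(me\ot u)=u$. Furthermore, the bimodule axioms give
\begin{align*}
  \rho\,(1\ot P^\pm_X)&=\rho\,(1\ot\rho')\,\big((m\ot1)(1\ot e)\ot1\big),\\
  \rho'(1\ot P^\pm_X)=\rr(P^\pm_X\ot1)\,c^\mp_{A,X}
   &=\rho\,(1\ot\rho')\,\big((1\ot m)(e\ot1)\ot1\big),
\end{align*}
and these agree by \eqref{frob}.\\[.3em]
(ii) Use $\gamma^\pm_X\,\rho=(1\ot\rho\ot1)\,\gamma^\pm_{A\ot X}$ and
$\gamma^\pm_{A\ot X}=(c^\pm_{A,A}\ot1\ot1)(1\ot\gamma^\pm_X)$.\\[.3em]
(iii) We have $\varepsilon P^+_A=\kappa\,(m\ot1)(1\ot c_{A,A}^{-1})(e\ot1)$. The
first equality of \eqref{symm} turns this into
$\kappa\,(1\ot m)\big(c_{A,A}(1\ot\theta_A)e\ot1\big)$, and by the second this
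is $\kappa\,(me\ot1)=\varepsilon$.
\end{Proof}

By (i), $P^\pm_X$ is an idempotent, and the $\pm$-central morphisms are those
that factor through its image $R^\pm X$. Hence $R^\pm$ is right adjoint to
$\alpha^\pm$, with counit $\rho(1\ot\iota)$, where $\iota\colon R^\pm X\to X$ is
the inclusion. For this counit the product $\mu$ of $R^\pm A$ is the restriction
of $m$. The subalgebras
\[
  C_l:=R^+A\qquad\text{and}\qquad C_r:=R^-A
\]
are the \emph{left} and \emph{right center} of $A$. They are the largest
subobjects of $A$ on which $m\,c_{A,A}$ and $m$ agree in the first and the
second argument, respectively, as in \cite[Section 2.4]{FFRS}.

The next two lemmas relate the two signs.

\begin{Lemma}\label{lem:twist}
For every $V\in\cC$, the twist of $R^+\alpha^-(V)$ is $R^+\alpha^-(\theta_V)$.
In particular $\theta_{C_l}=1$, and likewise $\theta_{C_r}=1$.
\end{Lemma}

\begin{Proof}
The inclusion $\iota\colon R^+\alpha^-(V)\to A\ot V$ is $+$-central, which means
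\[
  (m\ot1)(1\ot c^-_{V,A})(\iota\ot1)=(m\,c_{A,A}\ot1)(1\ot c^+_{V,A})(\iota\ot1).
\]
Apply $\varepsilon\ot1$, and use $\kappa\,c_{A,A}=\kappa\,(\theta_A^{-1}\ot1)$
together with
$(\kappa\ot1)(1\ot c^\pm_{V,A})=(1\ot\kappa)(c^\mp_{A,V}\ot1)$. As $\kappa$ is
non-degenerate, we obtain $c^+_{A,V}\,\iota=c^-_{A,V}(\theta_A^{-1}\ot1)\,\iota$.
This is the claim $\theta_{A\ot V}\,\iota=(1\ot\theta_V)\,\iota$.
\end{Proof}

\begin{Lemma}\label{lem:key1}
For every $A$-bimodule $X$ we have
\begin{equation}\label{key1}
  \av(P^-_X)=\rlr\,(P^+_A\ot1\ot1)\,\gamma^-_X .
\end{equation}
\end{Lemma}

\begin{Proof}
By definition $\av(P^-_X)=\rho\,(1\ot P^-_X\rho)(e\ot1)$. Inserting Lemma
\ref{lem:P}(ii) gives $\rlr\,(p\ot1\ot1)\,\gamma^-_X$ with
$p=m\,(1\ot m\,c^-_{A,A})(e\ot1)$, and this $p$ is $P^+_A$.
\end{Proof}

\subsection{The ribbon equivalence}

\begin{Theorem}\label{thm:centers}
Let $A$ be a symmetric special Frobenius algebra in a ribbon category $\cC$.
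Suppose that $C_l$ and $C_r$, with the restrictions of $\varepsilon$ as counits,
are special Frobenius. Then $R^+$ and $R^-$ restrict to equivalences
\[
  \cC^\loc_{C_l}\;\xleftarrow{\ \cong\ }\;\cC^0_{A|A}
  \;\xrightarrow{\ \cong\ }\;\cC^\loc_{C_r}
\]
of ribbon categories. Here the twist and braiding of $\cC^0_{A|A}$ are determined
by
\begin{equation}\label{ambi}
  t_X\,g=g\,(1\ot\theta_U),\qquad
  \Gamma_{X,Y}\,(g\ot_Ah)=(h\ot_Ag)(1\ot c_{U,V})
\end{equation}
for all bimodule morphisms $g\colon\alpha^+(U)\to X$ and
$h\colon\alpha^-(V)\to Y$.
\end{Theorem}

The braiding \eqref{ambi} is the one of \cite[Definition 5.9]{FFRS}.
\medskip

\begin{Proof}
Both centers are commutative and symmetric by Lemmas \ref{lem:adj} and
\ref{lem:twist}, so Proposition \ref{prop:central} applies to $\alpha^\pm$. In
steps 1) to 3) we show that $X\in\cC^+_{A|A}$ is ambichiral iff $R^+X$ is
local.\\[.4em]
1) Let $X$ be ambichiral, and let $h\colon\alpha^-(V)\to X$ be a bimodule
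morphism with a bimodule section $s$. By Lemma \ref{lem:twist} and naturality of
the twist,
\begin{equation}\label{tX}
  \theta_{R^+X}=R^+\big(h\,(1\ot\theta_V)\,s\big).
\end{equation}
Hence $R^+X$ is local.\\[.4em]
2) Write $P^+_A=\iota r$ with $\iota\colon C_l\to A$. Let $e_l$ be the copairing
for $\kappa_l:=\kappa(\iota\ot\iota)$. By hypothesis
$m(\iota\ot\iota)e_l=\beta\eta$ with $\beta\ne0$. We claim that
\begin{equation}\label{beta}
  m\,(P^+_A\ot1)\,e=\beta\eta .
\end{equation}
Since $m\,c_{A,A}(\iota\ot1)=m(\iota\ot1)$, Lemma \ref{lem:P}(ii) gives
$P^+_A\,m(\iota\ot1)=m(\iota\ot P^+_A)$. Applying $\varepsilon$ and Lemma
\ref{lem:P}(iii) we get $\kappa(\iota\ot1)=\kappa_l(1\ot r)$. Bending the two
legs with $e_l$ and $e$ turns this into $(1\ot\iota)e_l=(r\ot1)e$, and
\eqref{beta} follows.\\[.4em]
3) Let $X\in\cC^+_{A|A}$ be such that $R^+X$ is local. Apply \eqref{transport} to
$\Gamma_{A,X}=1$ and to the counit $\alpha^+(C_l)\to A$. The result is
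\[
  \rho\,(\iota\ot1)=\rr\,(1\ot\iota)\,c_{C_l,X}.
\]
Substitute this into \eqref{key1}, where
$\gamma^-_X=(c_{A,X}^{-1}\ot1)(1\ot e)$. The two crossings cancel, and
\eqref{beta} gives
\[
  \av(P^-_X)=\rr\big(1\ot m(P^+_A\ot1)e\big)=\beta\,1_X .
\]
Thus the bimodule morphism $\rho(1\ot P^-_X)\colon\alpha^-(X)\to X$ has the
section $\beta^{-1}\delta_X$ in $\cC$. By Maschke's principle it has a bimodule
section, so $X$ is ambichiral.\\[.4em]
4) It follows that $R^+\colon\cC^0_{A|A}\to\cC^\loc_{C_l}$ is a tensor
equivalence. By \eqref{transport} and \eqref{sigma}, the ribbon structure
$(t,\Gamma)$ that it induces satisfies \eqref{ambi}. The same reasoning in
$\cC^\rev$ shows that $R^-$ is a tensor equivalence onto
$(\cC^\loc_{C_r})^\rev$, and that the induced ribbon structure $(t',\Gamma')$
satisfies
\[
  t'_Y\,h=h\,(1\ot\theta_V^{-1}),\qquad
  \Gamma'_{Y,X}\,(h\ot_Ag)=(g\ot_Ah)(1\ot c_{U,V}^{-1}).
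\]
Choose $g$ and $h$ split epi. Then \eqref{ambi} gives
$\Gamma'_{Y,X}\Gamma_{X,Y}=1$, and \eqref{tX} gives $t'_Yt_Y=1$. So
$(t',\Gamma')$ is the reverse of $(t,\Gamma)$, and $R^-$ is a ribbon equivalence
onto $\cC^\loc_{C_r}$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correspondences}\label{sec:corr}

From Section \ref{sec:centers} we will only use parts (i) and (ii) of Lemma
\ref{lem:P}.

\subsection{Products with a modular tensor category}

Let $\cH$ be a modular tensor category. Thus $\cH$ is a semisimple ribbon
category with finitely many simple objects $U_i$, where $U_0=\one$ and
$\End(U_i)=\kk$, and the matrix $s_{ij}=\tr(\omega_{U_i,U_j})$ is invertible.

Let $\cQ$ be a ribbon category. The product $\cB:=\cQ\boxtimes\cH$ is the
Karoubian envelope of the category of pairs $W\times U$, whose morphism spaces
are tensor products over $\kk$. It contains $\cQ^{\mathrm K}$ and $\cH$ as full
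ribbon subcategories, and the monodromy $\omega$ between them is trivial. Every
$V\in\cB$ decomposes functorially as $\bigoplus_jV_j\ot U_j$ with
$V_j\in\cQ^{\mathrm K}$. Let $\pi_V\in\End(V)$ be the projector onto $V_0$. An
algebra $L$ in $\cB$ is \emph{$\cQ$-haploid} iff $L_0\cong\one$; this is the form
in which \cite[Definition 7.2]{FFRS} is used there.

Put $D:=\sum_i\dim(U_i)^2$. For a family $f_i\in\End(V\ot U_i)$ we write
\[
  \Omega(f_i):=D^{-1}\sum_i\dim(U_i)\,\tr_{U_i}(f_i)\;\in\End(V),
\]
where $\tr_{U_i}$ closes the right-hand strand. Modularity enters only through
the following standard property (compare \cite[Section 3.1]{BK}).

\begin{Lemma}\label{lem:kill}
We have $D\ne0$, and $\Omega(\omega^{-1}_{V,U_i})=\pi_V$ for all $V\in\cB$.
\end{Lemma}

\begin{Proof}
It suffices to treat $V=U_j$. The scalars
$\chi_j(U):=\tr_U(\omega^{-1}_{U_j,U})$ define characters of the fusion algebra
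of $\cH$, with $\chi_0=\dim$. As $s_{ji}=\dim(U_j)\chi_j(U_i^\vee)$, they form a
basis of its dual space. The element $K:=\sum_i\dim(U_i)[U_i]$ satisfies
$[U]K=\dim(U)K$, whence $\chi_j(K)=0$ for $j\ne0$. Since $K\ne0$, it follows that
$D=\chi_0(K)\ne0$.
\end{Proof}

\subsection{The local part of a module}

Fix a $\cQ$-haploid commutative symmetric special Frobenius algebra $L$ in
$\cB$. Then $L$ is haploid, and
\begin{equation}\label{piL}
  \pi_L=\lambda^{-1}\,\eta\,\varepsilon\qquad\text{with}\qquad
  \lambda:=\varepsilon\eta=\dim(L)\ne0 .
\end{equation}
Put $\cG:=\cB^\loc_L$ and $\cM:=\cB_L$. We give $\cM$ the tensor product defined
by the right actions $\rr=\rho\,c^-_{X,L}$, so that the free module functor is
$\alpha^-\colon\cB\to\cM$.

For $X\in\cM$ write $\Pi_X:=P^+_X$. By \eqref{rhotheta},
\begin{equation}\label{Pi}
  \Pi_X=\rho\,(1\ot\rho\,\omega^{-1}_{L,X})(e\ot1)=\av(\theta_X^{-1})\,\theta_X .
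\end{equation}
This idempotent is natural in $X$, and it is $L$-linear by Lemma
\ref{lem:P}(ii) and commutativity. A module morphism $u\colon M\to X$ is
$+$-central iff $u\,\rho\,\omega^{-1}_{L,M}=u\,\rho$. So by Lemma \ref{lem:P}(i)
the image $X^\loc$ of $\Pi_X$ is local, and every morphism from a local module
to $X$ factors through it.

\begin{Lemma}\label{lem:key2}
For every $X\in\cM$ we have
\begin{align}
  \Omega\big(\Pi_{X\ot U_i}\big)&=\lambda^{-1}\,1_X,\label{key2a}\\
  \Omega\big((1\ot\theta_{U_i})\,\theta^{-1}_{X\ot U_i}\,\Pi_{X\ot U_i}\big)
    &=\av(\pi_X\,\theta_X^{-1}).\label{key2b}
\end{align}
\end{Lemma}

\begin{Proof}
By the hexagon identities,
$\omega^{-1}_{L,X\ot U}=(c^{-1}_{L,X}\ot1)(1\ot\omega^{-1}_{L,U})(c^{-1}_{X,L}\ot1)$.
Lemma \ref{lem:kill} and \eqref{piL} therefore give
$\Omega(\omega^{-1}_{L,X\ot U_i})=\lambda^{-1}\eta\varepsilon\ot1_X$. Inserting
this into the first expression in \eqref{Pi} and using
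$(1\ot\varepsilon)e=\eta$ yields \eqref{key2a}.

By the second expression in \eqref{Pi}, the argument of $\Omega$ in
\eqref{key2b} is $\av\big(\omega^{-1}_{X,U_i}(\theta_X^{-1}\ot1)\big)$. Averaging
does not touch the strand $U_i$, so it commutes with $\Omega$. Lemma
\ref{lem:kill} now yields \eqref{key2b}.
\end{Proof}

\subsection{The algebra $L'$}

The \emph{dual} $\ol\cH$ is the opposite category of $\cH$, with tensor product
$\ol U\ot\ol V=\ol{U\ot V}$, braiding $\ol{c_{U,V}^{-1}}$ and twist
$\ol{\theta_U^{-1}}$. Choose bases $\{a\}$ of the spaces
$\Hom(U_i\ot U_j,U_k)$ and dual bases $\{a^*\}$ of $\Hom(U_k,U_i\ot U_j)$, so
that $\sum_{k,a}a^*a=1$. The canonical algebra in $\cH\boxtimes\ol\cH$ is
$T=\bigoplus_iU_i\times\ol{U_i}$ with product
$\sum_{i,j,k,a}a\ot_\kk\ol{a^*}$.

\begin{Definition}\label{def:L'}
$L'$ is the local part of $L\ot T$, that is,
\[
  L':=\bigoplus_i\,(L\ot U_i)^\loc\times\ol{U_i}\;\in\;\cG\boxtimes\ol\cH .
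\]
Its unit $\eta'$ is the inclusion of the summand $i=0$. Its product $m'$ is
inherited from $L\ot T$: on the summands $i$ and $j$ it is
\begin{equation}\label{m'}
  \sum_{k,a}\big((1_L\ot a)(\iota_i\ot_L\iota_j)\big)\ot_\kk\ol{a^*},
\end{equation}
where $\iota_i\colon(L\ot U_i)^\loc\to\alpha^-(U_i)$ is the inclusion.
\end{Definition}

Since $L$ is commutative, $\Pi_{L\ot U}$ is an $L$-loop that is attached to $L$
and encircles $U$. This is the idempotent that defines local induction in
\cite{FFRS}. So $L'$ is the algebra
$\ell\text{-Ind}_{L\times\one}(\one\times T)$ of \cite[Theorem 7.6]{FFRS}. (By
locality, it does not matter which crossing is used in the product of
$L\ot T$.)

\begin{Lemma}\label{lem:F}
There is a central functor $F\colon\cG\boxtimes\ol\cH\to\cM$ with right adjoint
$R$ such that
\begin{equation}\label{FR}
  F(M\times\ol U)=M\ot U^\vee,\qquad
  R(X)=\bigoplus_i\,(X\ot U_i)^\loc\times\ol{U_i},
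\end{equation}
and $R(L)=L'$ as algebras.
\end{Lemma}

\begin{Proof}
1) Let $M\in\cG$ and $X\in\cM$. Then $\rr=\rho\,c_{M,L}$ on $M$ and
$\rho=\rr\,c_{L,X}$ on $X$. With the positive half twist
$\tau\colon M\ot L\ot X\to X\ot L\ot M$ this gives
\[
  c_{M,X}(\rr\ot1)=(1\ot\rho)\,\tau,\qquad c_{M,X}(1\ot\rho)=(\rr\ot1)\,\tau .
\]
So $c_{M,X}$ induces an isomorphism $M\ot_LX\to X\ot_LM$. It is $L$-linear, again
because $\rho=\rr\,c_{L,X}$ on $X$. Thus in $\cM$ a local module can be moved
over any object, while $\alpha^-(U^\vee)$ can be moved under any object by
$\sigma^-$.

Define $F(M\times\ol U):=M\ot_L\alpha^-(U^\vee)$ and extend it to retracts. The
tensor structure
\[
  (M\ot U^\vee)\ot_L(N\ot V^\vee)\;\to\;(M\ot_LN)\ot V^\vee\ot U^\vee
\]
moves $U^\vee$ under $N\ot V^\vee$; it is associative by naturality. The
isomorphism $\sigma_{M\times\ol U,X}$ moves $U^\vee$ under $X$ and then $M$ over
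$X$. To see that $F$ is central, compare $F(c)$ preceded by the tensor structure
with $\sigma$ followed by the tensor structure. Both are induced by the same
braid: $U^\vee$ moves under $N$ and $V^\vee$, then $M$ moves over $N$, and
$V^\vee$ moves under $U^\vee$.\\[.4em]
2) By the universal property of the local part and semisimplicity of $\cH$,
\begin{align*}
  \Hom(M\times\ol U,RX)&\cong\bigoplus_i\Hom_L(M,X\ot U_i)\ot_\kk\Hom(U_i,U)\\
  &\cong\Hom_L(M,X\ot U)\;\cong\;\Hom_L(M\ot U^\vee,X),
\end{align*}
naturally in all arguments. So $R$ is right adjoint to $F$. For
$u\colon M\times\ol U\to RX$ let $\tilde u\colon M\to X\ot U$ be the intermediate
morphism; the mate $\hat u$ is obtained from it by bending down $U$.\\[.4em]
3) Let $u\colon M\times\ol U\to R(L)$ and $v\colon N\times\ol V\to R(L)$. By
naturality of $\sigma^-$, the mate of $\mu(u\ot v)$ is
$\hat u\,(1_M\ot_L\hat v\ot1_{U^\vee})$. Hence
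$(\mu(u\ot v))^\sim=\tilde u\ot_L\tilde v$. For the inclusions of two summands of
$R(L)$ this is $\iota_i\ot_L\iota_j$. Formula \eqref{m'} corresponds to the same
morphism, because $\sum a^*a=1$. The units agree as well, since
$\tilde\eta'=1_L$.
\end{Proof}

\subsection{The coset equivalence}

\begin{Theorem}\label{thm:coset}
Let $\cQ$ be a ribbon category, not necessarily Karoubian, and $\cH$ a modular
tensor category. Let $L$ be a $\cQ$-haploid commutative symmetric special
Frobenius algebra in $\cQ\boxtimes\cH$, and $\cG=(\cQ\boxtimes\cH)^\loc_L$.\\[.2em]
(i) $L'$ is a haploid commutative symmetric special Frobenius algebra, and
$W\mapsto R(L\ot W)$ is an equivalence
\[
  \cQ^{\mathrm K}\;\cong\;(\cG\boxtimes\ol\cH)^\loc_{L'}
\]
of ribbon categories.\\[.2em]
(ii) $L'$ is $\cG$-haploid.
\end{Theorem}

\begin{Proof}
The summand $i=0$ of $L'$ is the tensor unit $L\times\ol\one$. This proves (ii).
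It also shows that $L'$ is haploid, and that up to a scalar the only possible
counit is the projection $\varepsilon'$ onto this summand. By Lemmas \ref{lem:F}
and \ref{lem:adj}, $L'$ is commutative. We prove the rest of (i) in four
steps.\\[.4em]
1) \emph{Induction from $\cQ^{\mathrm K}$.}
Let $J\colon\cQ^{\mathrm K}\to\cM$ be the restriction of the tensor functor
$\alpha^-$. It is fully faithful, since
\[
  \Hom_L(JW,JW')=\Hom(W,L\ot W')=\Hom(W,L_0\ot W')=\Hom(W,W').
\]
For $V\in\cB$ let $r\colon L\ot V\to(L\ot V)^\loc$ be the retraction. The
morphisms $\theta\,r$ and $r\,(1\ot\theta_V)$ are $L$-linear and agree on
$\eta\ot1_V$, so they are equal. Take $V=W\ot U_i$. The twists of $U_i$ and
$\ol{U_i}$ cancel, and we obtain
\begin{equation}\label{twistJ}
  \theta_{RJW}=RJ(\theta_W),\qquad\text{in particular}\qquad\theta_{L'}=1 .
\end{equation}
2) \emph{The Frobenius structure.}
For $X\in\cM$, the map $g\mapsto\varepsilon'R(g)$ from $\Hom_L(X,L)$ to
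$\Hom(RX,\one)=\Hom_L(X^\loc,L)$ is restriction to $X^\loc$. It is bijective,
because $g=\Pi_L\,g=g\,\Pi_X$. Taking $X=FZ$ and using the isomorphism
$\psi\colon L'\ot Z\to RFZ$ of Lemma \ref{lem:adj}(ii), we get a bijection
\[
  \Hom(Z,L')\to\Hom(L'\ot Z,\one),\qquad
  u\mapsto\varepsilon'R(\hat u)\,\psi=\varepsilon'm'(1\ot u).
\]
The equality holds since $R(\hat u)\psi$ and $m'(1\ot u)$ both have the mate
$\zeta_L\ot\hat u$. So $L'$ is Frobenius, and it is symmetric by \eqref{twistJ}.
By haploidity its copairing $e'$ satisfies $m'e'=\beta\eta'$ for some
$\beta\in\kk$. Now $\varepsilon'\eta'=1$, and by \eqref{dim} and \eqref{key2a},
\begin{equation}\label{dimL'}
  \beta=\dim(L')=\lambda^{-1}\sum_i\dim(U_i)\,\tr(\Pi_{L\ot U_i})=D/\lambda\ne0 .
\end{equation}
Hence $L'$ is special.\\[.4em]
3) \emph{The local modules.}
For $X\in\cM$, the partial trace $\tr_{U_i}(\Pi_{X\ot U_i})$ factors in $\cM$
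through $(X\ot U_i)^\loc\ot U_i^\vee$. By \eqref{key2a}, $1_X$ therefore factors
through $FRX$. Thus $\gen F=\cM$, and by Proposition \ref{prop:central} the
functor $R$ is a tensor equivalence from $\cM$ to the category of all
$L'$-modules. The modules $RJW$ are local by \eqref{twistJ}.

Conversely let $RX$ be local, so that $\theta_{RX}=R(t)$ for an automorphism $t$
of $X$. On the $i$th summand, the equality $R(t^{-1})=\theta_{RX}^{-1}$ reads
\[
  (t^{-1}\ot1)\,\Pi_{X\ot U_i}
  =(1\ot\theta_{U_i})\,\theta^{-1}_{X\ot U_i}\,\Pi_{X\ot U_i}.
\]
Applying $\Omega$ and Lemma \ref{lem:key2} gives
\[
  \lambda^{-1}\,t^{-1}=\av(\pi_X\,\theta_X^{-1}).
\]
The left-hand side is invertible. By \eqref{av}, the right-hand side factors in
$\cM$ through $L\ot X_0=JX_0$. So $X$ is a retract of $JX_0$. Since $J$ is fully
faithful and idempotents split in $\cQ^{\mathrm K}$, it follows that $X\cong JW$
for some $W$. Hence $RJ$ is a tensor equivalence onto the category of local
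$L'$-modules.\\[.4em]
4) \emph{The ribbon structure.}
Twists are preserved by \eqref{twistJ}. For $W'\in\cQ^{\mathrm K}$ and
$U\in\cH$, moving $U^\vee$ under $W'$ is the same as moving it over $W'$. So
$\sigma_{Z,JW'}$ moves all of $FZ$ over $W'$, that is,
$\sigma_{Z,JW'}=(\sigma^-_{W',FZ})^{-1}$. Choose a split epimorphism
$g\colon FZ\to JW$. By \eqref{transport} and naturality of $\sigma^-$,
\[
  \Gamma_{JW,JW'}\,(g\ot1)=(1\ot g)\,(\sigma^-_{W',FZ})^{-1}
  =(\sigma^-_{W',JW})^{-1}(g\ot1).
\]
By \eqref{sigma} this means $\Gamma_{JW,JW'}=J(c_{W,W'})$, so $RJ$ is braided.
\end{Proof}

\begin{Remark}
(i) In \cite{FFRS}, separability serves to pass from statements about traces to
statements about idempotents, and to show that certain dimensions are non-zero.
Here Lemma \ref{lem:key2} closes only the strand $U_i$ and so gives equalities of
morphisms, while the one dimension that matters is computed in \eqref{dimL'}.\\[.3em]
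(ii) The proof also gives a tensor equivalence
$(\cQ\boxtimes\cH)_L\cong(\cG\boxtimes\ol\cH)_{L'}$ between the categories of all
modules. Moreover, \eqref{dimL'} shows that $\dim(L)\dim(L')=D$ for arbitrary
$\cQ$. For modular $\cQ$ this formula is \cite[Remark 7.9]{FFRS}.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
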